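# A maximum-principle proof of the Rösler–Voit estimate for the limit from type BC to type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit proved that the Heckman–Opdam functions of type BC attached to Grassmannians converge to functions of type A at rate $p^{-1/2}$, uniformly in the space variable. We give a short proof that uses only the defining equations and Weyl symmetry of these functions, an elementary maximum principle, and the Phragmén–Lindelöf principle. No integral representation is needed. The proof applies to general nonnegative multiplicities, and for a fixed spectral parameter it improves the rate to $p^{-1}$.

## 1. Introduction

### Notation

Let $W$ be the group of signed permutations of $\mathbb R^q$, and let $\mathcal C_q=\{t: t_1\ge\dots\ge t_q\ge0\}$. We write $\|\mu\|=\sum_i|\mu_i|$, $|\cdot|$ for the Euclidean norm, and $\langle\cdot,\cdot\rangle$ for the standard bilinear form. Scalar functions are applied to vectors coordinatewise.

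Let $F_{BC}(\lambda;x)$ be the Heckman–Opdam hypergeometric function for the positive roots $2e_i$, $4e_i$, $2(e_i\pm e_j)$ $(i<j)$, with respective multiplicities $k_1,k_2,k_3\ge0$. Let $F_A(\lambda;x)$ be the one for the positive roots $2(e_i-e_j)$, with multiplicity $k_3$. As usual, $F_A$ is extended from the hyperplane $\sum x_i=0$ to $\mathbb R^q$ by the factor $\exp(\frac1q\sum\lambda_i\sum x_i)$. The weighted half sums of positive roots are
$$\rho_i=k_1+2k_2+2k_3(q-i),\qquad \rho^A_i=k_3(q+1-2i).$$

For $\mu\in\mathbb C^q$ and $t\in\mathcal C_q$ we compare
$$\Phi_\mu(t)=F_{BC}(\mu+\rho;t)\qquad\text{and}\qquad\Psi_\mu(t)=F_A(\mu+\rho^A;\log\cosh t).$$
Throughout, we put
$$\kappa=k_1+k_2,\qquad \tilde t=\min(t_1,1),\qquad a=\|\mu\|\,\tilde t,$$
$$h_\nu(x)=\max_{w\in W}\langle w\nu,x\rangle,\qquad P=\operatorname{co}(W\rho)-\rho .$$

### Known results

Rösler, Koornwinder and Voit [RKV] proved that $\Phi_\mu\to\Psi_\mu$ as $k_1\to\infty$. Brennecken [B] extended this to the nonsymmetric kernels. Both proofs use Carlson's theorem and give no rate. Voit [V] obtained a rate for $q=1$ and imaginary $\mu$.

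The best quantitative result I know in general rank is the main theorem of Rösler and Voit [RV, Theorem 4.2]. It concerns the multiplicities
$$k=\bigl(d(p-q)/2,\ (d-1)/2,\ d/2\bigr),\qquad d\in\{1,2,4\},\quad p>2q-1. \tag{1}$$
It states that, with $C=C(d,q)$,
$$|\Phi_\mu(t)-\Psi_\mu(t)|\le \frac{C\,a}{\sqrt p}\cdot
\begin{cases}e^{h_{\operatorname{Re}\mu}(t)}&\text{for all }\mu\in\mathbb C^q,\\ 1&\text{if }\operatorname{Re}\mu\in P.\end{cases}\tag{2}$$

To match the notation of [RV], put $\mu=\mathrm i\lambda$. Then $\Phi_\mu=\varphi^p_{\lambda-\mathrm i\rho}$. Also $\Psi_\mu=\psi_{\lambda-\mathrm i\rho^A}$, by the standard identification of $F_A$ with the spherical functions of $GL(q,\mathbb F)$; see [B, §2]. Since $-1\in W$, we have $h_{\operatorname{Re}\mu}=h_{\operatorname{Im}\lambda}$, and $\operatorname{Re}\mu\in P$ means $\operatorname{Im}\lambda-\rho\in\operatorname{co}(W\rho)$.

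The only proof of (2) that I know is the original one. It has four stages:

1. The Harish-Chandra integral is computed over $\mathbb R,\mathbb C,\mathbb H$ and reduced to an integral over a matrix ball.
2. This formula is continued to real $p$ by two rounds of Carlson's theorem.
3. The integral is estimated using singular values, Hölder's inequality and matrix beta integrals.
4. The bounded case is deduced from the boundedness theorem for hypergeometric functions and a lemma on convex hulls of Weyl orbits, proved by induction in an appendix.

### What is new

We prove the following stronger statement without any of these ingredients.

**Theorem 1.** *Let $k_1,k_2,k_3\ge0$ and $\kappa\ge\delta>0$. There is a constant $C=C(q,k_2,k_3,\delta)$ such that, for all $t\in\mathcal C_q$,*
$$|\Phi_\mu(t)-\Psi_\mu(t)|\le C\min\Bigl(1,\frac{a+a^2}{\kappa}\Bigr)\cdot
\begin{cases}e^{h_{\operatorname{Re}\mu}(t)}&\text{for all }\mu\in\mathbb C^q,\\ 1&\text{if }\operatorname{Re}\mu\in P.\end{cases}$$

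**Theorem 1 implies (2).** We have
$$\min\Bigl(1,\frac{a+a^2}\kappa\Bigr)\le \frac a\kappa+\min\Bigl(1,\frac{a^2}\kappa\Bigr)\le(1+\delta^{-1/2})\frac a{\sqrt\kappa}.$$
For the multiplicities (1), $2\kappa+1=d(p-q+1)>\max(dq,p/2)$. If $dq\ge2$, this gives $\kappa\ge1/2$ and $\kappa\ge p/8$, so (2) holds for all $p>2q-1$. If $d=q=1$, then $\kappa=(p-1)/2$, and we obtain (2) for $p\ge p_0$, for every $p_0>1$, with $C$ depending on $p_0$.

**The restriction for $d=q=1$ is necessary.** In rank one,
$$\Phi_\mu(t)={}_2F_1\bigl(-\tfrac\mu2,\rho+\tfrac\mu2;\kappa+\tfrac12;-\sinh^2t\bigr),\qquad\Psi_\mu(t)=(\cosh t)^\mu .$$
For $d=1$ and $p\downarrow1$ we have $\Phi_{\mathrm i\lambda}(t)\to\cos\lambda t$. A single constant for all $p>1$ would therefore give $|\cos\lambda t-(\cosh t)^{\mathrm i\lambda}|\le C|\lambda|$ for real $\lambda$. Letting $\lambda\to0$ would yield $\log\cosh t\le C$ for all $t$, which is false. So (2) needs this small correction, and Theorem 1 gives it in the whole range where it is true.

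The same formula gives $\Phi_2(t)-\Psi_2(t)=\frac{1+2k_2}{1+2\kappa}\sinh^2t$. Hence the order $1/\kappa$ in Theorem 1 cannot be improved in general.

### Method and credit

The main observation is that the Cherednik equations of both types, read along the vector field $\tanh x$, become equations with polynomial coefficients in $\tanh x$. The type A kernel then solves the type BC equation up to an explicit defect. This defect is an eigenfunction of the only large part of the operator, so one correction term removes it.

The general tools are classical. Estimating such kernels through their values on a moving Weyl orbit goes back to de Jeu [dJ], Opdam [O, §6] and Schapira [S]. Lemma 2 below is a variant of their arguments. Adding a correction term is the perturbed test function method of averaging theory; see [E]. Maximum-modulus arguments in the spectral parameter appear in [HJ], [NPP] and [RKV, §3]. McSwiggen and Sahi [MS] recently obtained a positive Laplace representation for all multiplicities, but we do not need it.

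Sections 2–4 prove Theorem 1. Section 5 is a supplement, in which the same maximum principle gives the second limit theorem of [RV]. From now on, $C$ denotes constants depending only on $q,k_2,k_3,\delta$.

## 2. Two equations and a maximum principle

We use only the following basic facts from Heckman–Opdam theory; see [O, Theorem 3.15], [RKV, §2] and [B, §1]. Let $R_+$ be either of our two positive systems, with half sum $\rho_R$. For each $\mu\in\mathbb C^q$ there is a real-analytic function $G$ on $\mathbb R^q$, entire in $\mu$, with $G(0)=1$ and
$$\partial_\xi G+\sum_{\alpha\in R_+}k_\alpha\frac{\langle\alpha,\xi\rangle}{e^{\langle\alpha,x\rangle}-1}\,(1-s_\alpha)G=\langle\mu,\xi\rangle G\qquad(\xi\in\mathbb R^q).\tag{3}$$
Here the reflection $s_\alpha$ acts on the argument of a function. This $G$ is the Opdam–Cherednik kernel for the positive system $-R_+$ and the eigenvalue $\mu+\rho_R$. Its average over the Weyl group is $F(\mu+\rho_R;\cdot)$. Finally, $F(\lambda;x)$ is Weyl invariant in $\lambda$.

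Write $G$ for the kernel of type BC and $G^A$ for the kernel of type A, and put $H(x)=G^A(\log\cosh x)$. Then $H$ is even in each variable, and $\Phi_\mu(t)$ and $\Psi_\mu(t)$ are the averages of $G(wt)$ and $H(wt)$ over $w\in W$.

Let $\sigma_i$ change the sign of $x_i$, let $s_{ij}$ exchange $x_i$ and $x_j$, and let $s'_{ij}=\sigma_i\sigma_js_{ij}$. Put
$$\tau_i=\tanh x_i,\qquad v_i=1-\tau_i^2,\qquad V=\sum_i\tau_i\,\partial_{x_i}.$$
The flow of $V$ is $\sinh x_i(s)=e^s\sinh x_i$. It commutes with $W$ and preserves each closed Weyl chamber.

**The equation for $G$.** At the point $x$, take $\xi=\tau$ in (3). Use the identity
$$\frac{2(\tanh x_i-\tanh y)}{e^{2(x_i-y)}-1}=(1-\tanh x_i)(1+\tanh y)$$
with $y=0,-x_i,x_j,-x_j$. The result is $LG=\langle\mu,\tau\rangle G$, where
$$\begin{aligned}L=V&+\sum_i(1-\tau_i)(\kappa-k_2\tau_i)(1-\sigma_i)\\
&+k_3\sum_{i<j}(1-\tau_i)\bigl[(1+\tau_j)(1-s_{ij})+(1-\tau_j)(1-s'_{ij})\bigr].\end{aligned}\tag{4}$$

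**The equation for $H$.** For $z=\log\cosh x$ we have $Vz_i=\tau_i^2$ and $e^{2(z_i-z_j)}-1=(\tau_i^2-\tau_j^2)/v_i$. Taking $\xi=\tau^2$ in the type A equation at the point $z$ gives
$$L^AH=\langle\mu,\tau^2\rangle H,\qquad L^A=V+2k_3\sum_{i<j}v_i(1-s_{ij}).\tag{5}$$

By continuity, both equations also hold on the walls. In both operators, each difference $1-w$ has a nonnegative coefficient.

**Lemma 2 (maximum principle).** *Let $\mathcal L=V+\sum_{w\in W}c_w(x)(1-w)$ with $c_w\ge0$, and let $b$ be a function with $\operatorname{Re}b\ge0$. Let $u$ (complex valued) and $B\ge0$ be continuous functions, differentiable along the flow of $V$. Suppose that $|u(0)|\le B(0)$ and*
$$|(\mathcal L+b)u|\le(\mathcal L+\operatorname{Re}b)B$$
*on a cube $Q=[-T,T]^q$. Then $|u|\le B$ on $Q$.*

*Proof.* Otherwise, for small $\varepsilon>0$, the function $|u|-B-\varepsilon|x|^2$ has a positive maximum over $Q$ at some $y\ne0$. Multiplying $u$ by a constant of modulus one, we may assume $u(y)=|u(y)|$. Then $\operatorname{Re}u-B-\varepsilon|x|^2$ also has its maximum at $y$. The cube is invariant under $W$ and under the backward flow, so $\mathcal L$ applied to this function is nonnegative at $y$. Hence
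$$\operatorname{Re}\mathcal Lu(y)\ge\mathcal LB(y)+2\varepsilon\langle y,\tanh y\rangle>\mathcal LB(y).$$
Also $\operatorname{Re}(bu)(y)\ge\operatorname{Re}b(y)\,B(y)$, because $u(y)>B(y)$. Adding the two inequalities contradicts the hypothesis. ∎

As a first application, let $h=h_{\operatorname{Re}\mu}$. This function is $W$-invariant and linear on each closed chamber, so $Vh=h(\tau)\ge\sum_i|\operatorname{Re}\mu_i|\,|\tau_i|$. Moreover
$$(L+Vh-\langle\mu,\tau\rangle)(e^{-h}G)=0,\qquad (L^A+Vh-\langle\mu,\tau^2\rangle)(e^{-h}H)=0 .$$
Lemma 2 with $B=1$ gives
$$|G|\le e^{h_{\operatorname{Re}\mu}},\qquad |H|\le e^{h_{\operatorname{Re}\mu}}.\tag{6}$$

## 3. Imaginary spectral parameters

Fix $t\in\mathcal C_q$. In this section all estimates are on the cube $Q=[-t_1,t_1]^q$, where $|\tau_i|\le\tilde t\le1$.

**Proposition 3.** *If $\mu\in\mathrm i\mathbb R^q$, then $|G-H|\le C(a+a^2)/\kappa$ on $Q$. Hence the same bound holds for $|\Phi_\mu(t)-\Psi_\mu(t)|$.*

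*Proof.* Put
$$M=L-\langle\mu,\tau\rangle,\qquad\theta_i=\tau_i(1-\tau_i),\qquad\Theta=\sum_i|\theta_i|\le2q\tilde t .$$
We know that $MG=0$. Since $H$ is even in each variable, $\sigma_iH=H$ and $s'_{ij}H=s_{ij}H$. Thus $LH=VH+2k_3\sum_{i<j}(1-\tau_i)(1-s_{ij})H$. Subtracting (5), we find the defect of $H$:
$$MH=-K,\qquad K=\sum_i\theta_iY_i,\qquad Y_i=\mu_iH+2k_3\sum_{j>i}(1-s_{ij})H.\tag{7}$$

**Step 1: bounds for $Y_i$.** Let $s=s_{i,i+1}$ and $U=(1-s)H$. Write $L^A=L'+2k_3v_i(1-s)$. The operator $L'$ commutes with $s$, because $s$ permutes the other pairs $j<l$ and keeps each in order. Apply $1-s$ to (5). Using $sU=-U$ and $\tau_i^2-\tau_{i+1}^2=\tau_i^2v_{i+1}-\tau_{i+1}^2v_i$, we get
$$\bigl(L'+2k_3(v_i+v_{i+1})-\langle\mu,\tau^2\rangle\bigr)U=(\mu_i-\mu_{i+1})(\tau_i^2v_{i+1}-\tau_{i+1}^2v_i)\,sH .$$
By (6), $|H|\le1$, so the right side has modulus at most $a(v_i+v_{i+1})$. Lemma 2, with $u=2k_3U$ and the constant $B=a$, gives $2k_3|U|\le a$.

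Every transposition is a product of fewer than $2q$ adjacent ones, so $2k_3|(1-s_{ij})H|\le2qa$. Now (5) gives $|VH|\le Ca$. Since $V$ commutes with $s_{ij}$ and $a\le\|\mu\|$, it follows that
$$|Y_i|\le C\|\mu\|,\qquad|VY_i|\le C\|\mu\|(1+a),\qquad|K|\le C\|\mu\|\Theta.\tag{8}$$

**Step 2: the correction term.** The part of (4) containing $\kappa$ is $\kappa S$, where $S=\sum_i(1-\tau_i)(1-\sigma_i)$. Each $Y_i$ is even in every variable, and $(1-\sigma_i)\theta_i=2\tau_i$. Therefore
$$SK=2K.$$
Every other term of $MK$ has modulus at most $C\|\mu\|(1+a)\Theta$. This follows from (8) and these observations:

- For $VK$, we have $V\theta_i=(1-2\tau_i)(1+\tau_i)\theta_i$.
- For $\langle\mu,\tau\rangle K$, we have $|\langle\mu,\tau\rangle|\le a$.
- The terms $-k_2\theta_i(1-\sigma_i)K$ carry a factor $\theta_i$.
- For the terms with $k_3$, we have $s_{ij}\Theta=\Theta$ and $(1-\tau_i)(1-\tau_j)\,s'_{ij}\Theta\le4\Theta$. The inequality holds because passing from $\Theta$ to $s'_{ij}\Theta$ only replaces $|\tau_l|(1-\tau_l)$ by $|\tau_l|(1+\tau_l)$ for $l=i,j$.

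Put $u=G-H-K/(2\kappa)$. Then $u(0)=0$, and by (7),
$$|Mu|=\frac{|2\kappa K-MK|}{2\kappa}\le\frac{C\|\mu\|(1+a)}\kappa\,\Theta.\tag{9}$$

**Step 3: a barrier.** Let $N=2+(1+2qk_3)/\delta$ and
$$B=N\sum_i|\tau_i|-\frac1{2\kappa}\sum_i\tau_i .$$
Then $0\le B\le C\tilde t$. The first sum is $W$-invariant, and $V\tau_i=(1+\tau_i)\theta_i$. So (4) gives
$$LB=\sum_i\Bigl(N(1+\tau_i)|\theta_i|-\frac{m_i}{2\kappa}\,\theta_i\Bigr),\qquad
m_i=1+\tau_i+2\kappa-2k_2\tau_i+2k_3\sum_{j\ne i}(1-\tau_j).$$
If $\tau_i\le0$, then $\theta_i\le0$ and $m_i\ge2\kappa$. If $\tau_i\ge0$, then $\theta_i\ge0$ and $m_i\le2+2\kappa+4qk_3\le2\kappa(N-1)$. In both cases the $i$-th summand is at least $|\theta_i|$. Thus $LB\ge\Theta$.

By (9) and Lemma 2 with $b=-\langle\mu,\tau\rangle$,
$$|u|\le\frac{C\|\mu\|(1+a)}{\kappa}\,B\le\frac{C(a+a^2)}\kappa .$$
Finally, $|K|\le Ca$ by (8), so $G-H=u+K/(2\kappa)$ satisfies the same bound. ∎

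## 4. Complex spectral parameters: proof of Theorem 1

Fix $t\in\mathcal C_q$. The case $t=0$ is trivial, so assume $t\neq0$. The function $f(\mu)=\Phi_\mu(t)-\Psi_\mu(t)$ is entire, and by (6),
$$|f(\mu)|\le2e^{h_{\operatorname{Re}\mu}(t)}.\tag{10}$$
Put $\omega(z)=z(1+z)$. Proposition 3 says that $|f(\mu)|\le C\omega(a)/\kappa$ for imaginary $\mu$. We extend this bound by dividing $f$ by a holomorphic function of size comparable to $\omega(a)$. For this we use
$$\tfrac12\,\omega(|z|)\le|\omega(z)|\le\omega(|z|)\qquad(\operatorname{Re}z\ge0).\tag{11}$$

### The bound for all $\mu$

Write $\mu=\nu+\mathrm i\eta$ with $\nu,\eta$ real. By continuity we may assume $\eta\ne0$. Put $g(z)=\tilde t\,(z\|\nu\|+\|\eta\|)$. By (10), the holomorphic function
$$z\longmapsto\frac{f(z\nu+\mathrm i\eta)\,e^{-zh_\nu(t)}}{\omega(g(z))}$$
is bounded on the half-plane $\operatorname{Re}z\ge0$.

For imaginary $z$, the vector $z\nu+\mathrm i\eta$ is imaginary and $\tilde t\,\|z\nu+\mathrm i\eta\|\le2|g(z)|$. By Proposition 3 and (11), the function has modulus at most $C/\kappa$ there. By the Phragmén–Lindelöf principle, the same bound holds at $z=1$. Since $g(1)\le2a$, we obtain
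$$|f(\mu)|\le C\kappa^{-1}\omega(a)\,e^{h_\nu(t)}.$$
Together with (10), this is the first assertion of Theorem 1.

### The bound for $\operatorname{Re}\mu\in P$

We must show that
$$|f(\mu)|\le2\qquad\text{and}\qquad|f(\mu)|\le C\omega(a)/\kappa\tag{12}$$
on the tube $P+\mathrm i\mathbb R^q$. We prove this over the vertices of $P$ and then interpolate.

**Vertices.** Let $\operatorname{Re}\mu=\pi\sigma\rho-\rho$, where $\pi$ is a permutation and $\sigma$ is a product of sign changes. The vector $\rho-\rho^A$ is fixed by permutations. So both $\Phi_\mu$ and $\Psi_\mu$ are unchanged when $\mu$ is replaced by $\mu^*=\pi^{-1}(\mu+\rho)-\rho$. Each coordinate of $\operatorname{Re}\mu^*=\sigma\rho-\rho$ is $0$ or $-2\rho_i$. Hence
$$\|\operatorname{Re}\mu^*\|=-\sum_i\operatorname{Re}\mu^*_i=-\sum_i\operatorname{Re}\mu_i\le\|\mu\|,$$
and so $\|\mu^*\|\le2\|\mu\|$. We may therefore assume $\pi=1$. If also $\sigma=1$, then $\mu$ is imaginary and (12) is already known.

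Suppose $\sigma\ne1$. Then $\operatorname{Re}\mu_i\le0$ for all $i$, and $\|\mu\|\ge2\rho_q\ge2\kappa$. Apply Lemma 2 with $\mathcal L=L^A$ and $b=-\langle\mu,\tau^2\rangle$, first to $(u,B)=(H,1)$ and then to $(u,B)=(H-1,\frac12\|\mu\|\,|x|^2)$. In the second case the hypothesis holds because
$$|(L^A+b)(H-1)|=|b|\le\|\mu\|\langle x,\tau\rangle=L^AB.$$
We get
$$|\Psi_\mu(t)|\le1,\qquad|\Psi_\mu(t)-1|\le\tfrac q2\|\mu\|\,t_1^2.\tag{13}$$

The vector $\mu'=\sigma(\mu+\rho)-\rho$ is imaginary, and $\|\mu'\|\le\|\mu\|$. The same argument shows that (13) holds for $\mu'$. By Weyl invariance, $\Phi_\mu=\Phi_{\mu'}$. Thus $|\Phi_\mu(t)|\le1$ and $|f(\mu)|\le2$. Moreover,
$$|f(\mu)|\le|f(\mu')|+|\Psi_{\mu'}(t)-\Psi_\mu(t)|\le C\omega(a)/\kappa+\min(2,\,q\|\mu\|t_1^2).$$
Since $\|\mu\|\ge2\kappa\ge2\delta$, the last term is at most $C\|\mu\|\tilde t^{\,2}\le Ca^2/\kappa$. This proves (12) over every vertex.

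**Interpolation.** Let $\chi$ be holomorphic near the tube and bounded on it. For each $m$, the set
$$\{\nu\in P:\ |\chi(\nu+\mathrm i\eta)|\le m\text{ for all }\eta\in\mathbb R^q\}$$
is convex. This is the three-lines theorem applied to $z\mapsto\chi(\nu_0+z(\nu_1-\nu_0)+\mathrm i\eta)$. So a constant bound for $|\chi|$ over the vertices holds on the whole tube. By (10) we may take $\chi=f$, which gives the first inequality in (12).

For the second, let $\ell_r(\mu)=-(\mu_1+\dots+\mu_r)$. Since $\rho\in\mathcal C_q$, we have $\operatorname{Re}\ell_r\ge0$ on the tube. For $\varepsilon>0$ define, with principal square roots,
$$g_\varepsilon(\mu)=\tilde t\,\Bigl(\sum_{r=1}^q\sqrt{\ell_r(\mu)+\varepsilon}\Bigr)^2 .$$
This function is holomorphic near the tube. Each square root has argument in $[-\pi/4,\pi/4]$. Therefore $\operatorname{Re}g_\varepsilon\ge0$, and
$$|g_\varepsilon(\mu)|\asymp\tilde t\sum_r|\ell_r(\mu)+\varepsilon|\asymp\tilde t\,(\|\mu\|+\varepsilon),$$
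with constants depending only on $q$.

By (11), the function $\chi=f/\omega(g_\varepsilon)$ is bounded on the tube, and $|\chi|\le C/\kappa$ over the vertices, with $C$ independent of $\varepsilon$. Hence $|\chi|\le C/\kappa$ on the whole tube. Letting $\varepsilon\to0$ gives the second inequality in (12). Theorem 1 is proved. ∎

## 5. Supplement: the Bessel limit

Lemma 2 also gives the second limit theorem of [RV]. Let $R_+$ be the positive system of type BC, and let $E(x)=E(\mu,x)$ be the Dunkl kernel; see [dJ]. It satisfies $E(0)=1$ and equation (3) with $e^{\langle\alpha,x\rangle}-1$ replaced by $\langle\alpha,x\rangle$. It also satisfies $E(n\mu,x/n)=E(\mu,x)$. Its $W$-average $J(\mu,x)$ is the Bessel function of type $B_q$ with multiplicities $(\kappa,k_3)$.

**Proposition 4.** *Let $c=\sum_{\alpha\in R_+}|\alpha|$. For all $k_1,k_2,k_3\ge0$, $\mu\in\mathrm i\mathbb R^q$ and $x\in\mathbb R^q$,*
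$$|G(x)-E(x)|\le\tfrac c2\,|\mu|\,|x|^2 .$$

*Proof.* Lemma 2 holds, with the same proof, for $V_0=\sum x_i\partial_{x_i}$ in place of $V$. Taking $\xi=x$ in the defining equations gives $L_0E=\langle\mu,x\rangle E$ and $L_1G=\langle\mu,x\rangle G$, where
$$L_0=V_0+\sum_{\alpha\in R_+} k_\alpha(1-s_\alpha),\qquad L_1=V_0+\sum_{\alpha\in R_+} k_\alpha\,\beta(\langle\alpha,x\rangle)(1-s_\alpha).$$
Here $\beta(y)=y/(e^y-1)$ is positive, and $|\beta(y)-1|\le|y|$. Lemma 2 gives $|E|\le1$.

Fix $\alpha$, put $U=(1-s_\alpha)E$, and let $L_0'$ be $L_0$ with the $\alpha$-term omitted. Since $L_0$ commutes with $s_\alpha$,
$$(L_0'+2k_\alpha-\langle\mu,x\rangle)U=\langle\mu,x-s_\alpha x\rangle\,s_\alpha E .$$
Lemma 2 with $B=2|\mu||x|/(1+2k_\alpha)$ gives $k_\alpha|U|\le|\mu||x|$. Hence
$$|(L_1-\langle\mu,x\rangle)(G-E)|=|(L_1-L_0)E|\le c\,|\mu|\,|x|^2 .$$
Now apply Lemma 2 with $B=\frac c2|\mu||x|^2$. ∎

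Averaging over $W$ and rescaling gives, for real $\lambda$,
$$|\Phi_{\mathrm in\lambda}(t/n)-J(\mathrm i\lambda,t)|\le\frac{c\,|\lambda|\,|t|^2}{2n}.$$
This contains [RV, Theorem 5.4], with an explicit constant and for all nonnegative multiplicities.
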